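\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\frakg}{\mathfrak g}
\newcommand{\connect}{\mathbin{\#}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\title{Wheeling: A Proof by Comparing Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short algebraic proof of the Wheeling theorem, the form taken
by the Duflo isomorphism for Jacobi diagrams. Following Kashiwara and
Vergne, we integrate by parts along a derivation that fixes
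$z=\log(e^xe^y)$. The difficulty in this approach is to compute the
divergence of the derivation. We read it off by differentiating
$e^xe^y=e^z$ and sorting the resulting words by their first and last
letters. The coefficients of the wheels come out of the same
calculation. No knot invariant, associator, Clifford algebra or
cohomological argument is needed.
\end{abstract}

\section{Introduction}

\subsection{Elementary algebra}\label{sec:elementary}

Two observations about power series in non-commuting letters $x$ and $y$
drive the proof.

\begin{itemize}
\item ``$gh-1=(g-1)+g(h-1)$.'' Take $g=e^x$ and $h=e^y$. The two
summands on the right have lowest terms $x$ and $y$, so a series without
constant term is $(g-1)w_1+g(h-1)w_2$ for exactly one pair $w_1,w_2$. We
may therefore compare coefficients, and turn one equation about $gh$
into two.

\item ``Last letters are first letters.'' Let $w\mapsto w^*$ reverse
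each word and multiply it by $(-1)^{\text{length}}$. A Lie series
$\ell$ satisfies $\ell^*=-\ell$. Its words that end in $x$ are thus, up
to sign, the mirror images of its words that begin with $x$. Once they
are written around a wheel, a word and its mirror image cannot be told
apart.
\end{itemize}

\subsection{The Duflo isomorphism}

For a finite-dimensional Lie algebra $\frakg$, symmetrization identifies
$S(\frakg)^\frakg$ with the center of $U(\frakg)$, but only as a vector
space. Duflo~\cite{Duflo} showed that the products also correspond if
one first applies the differential operator whose symbol is
$\exp\tr f(\ad x)$, where
\begin{equation}\label{eq:f}
 f(t)=\frac12\log\frac{\sinh(t/2)}{t/2}=\sum_{n\ge1}b_{2n}t^{2n}.
\end{equation}
In our proof $f$ enters through the formula
\begin{equation}\label{eq:beta}
 \beta(t):=\frac{te^t}{e^t-1}=1+\frac t2+2\phi(t),
 \qquad \phi(t):=tf'(t).
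\end{equation}

\subsection{Wheels}

Jacobi diagrams form two algebras, $\cB$ and $\cA$, modelled on
$S(\frakg)^\frakg$ and on the center of $U(\frakg)$, and there is a
symmetrization map $\chi\colon\cB\to\cA$. Let $\omega_{2n}\in\cB$ be the
wheel with $2n$ spokes, let
\[
 \Omega=\exp\sum_{n\ge1}b_{2n}\omega_{2n},
\]
and let $\partial_\Omega$ be the operator that glues $\Omega$ onto a
diagram. (Definitions are in Section~\ref{sec:spaces}.) The result we
reprove is due to Bar-Natan and Thurston; see~\cite{Thurston,BLT}.

\begin{theorem}[Wheeling]\label{thm:wheeling}
Over any field of characteristic zero, $\Upsilon=\chi\circ\partial_\Omega$
is an isomorphism of algebras from $(\cB,\sqcup)$ to $(\cA,\connect)$.
\end{theorem}

We quote two standard results and prove everything else.
\begin{itemize}
\item The Lie algebra generated by $x$ and $y$ in the free associative
algebra is free on $x$ and $y$, and $\log(e^xe^y)$ lies in its
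completion~\cite[Part~I, Chapter~IV]{Serre}.
\item The map $\chi$ is an isomorphism of vector
spaces~\cite[Theorem~8]{BarNatan}. (Components without legs are excluded
there; they contribute the same tensor factor to both sides.) This is
used only to see that $\Upsilon$ is bijective.
\end{itemize}

\subsection{Related work}

Theorem~\ref{thm:wheeling} was conjectured in~\cite{BGRT} and by
Deligne~\cite{Deligne}. The proof in~\cite{Thurston,BLT} applies the
Kontsevich integral and its cabling formula to the Hopf link, and then
finds the numbers $b_{2n}$ by a separate computation. Another proof comes
from deformation quantization~\cite{Kontsevich}. A third uses the
non-commutative Weil algebra of Alekseev and Meinrenken~\cite{AM-Weil};
Kricker carried it out for diagrams in~\cite{Kricker1,Kricker2}.

Our strategy belongs to Kashiwara and Vergne~\cite{KV}, who reduced
Duflo's theorem to two equations on a pair of Lie series.
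Lemma~\ref{lem:exists} below is the easy solution of their first
equation, and Section~\ref{sec:wheeling} is their reduction, done with
diagrams. For Lie algebras with an invariant metric, both equations were
solved by Vergne~\cite{Vergne} and by Alekseev and
Meinrenken~\cite{AM-Poisson}.

The closest work, and the simplest earlier route that we know, is that of
Alekseev and Torossian~\cite{AT}. They showed that in the metrized case
the first equation implies the second, so the \emph{statement} of
Proposition~\ref{prop:trace} is theirs. They begin with a lemma of
Drinfeld, which shows that tangential derivations annihilating
$x_1+\dots+x_n$ have no divergence. They transport this to
$\log(e^{x_1}\cdots e^{x_n})$ by an automorphism and the cocycle property
of the divergence. They then derive and solve a cohomological equation in
three variables. This leaves an unknown power series, which they identify
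by expanding the Campbell--Hausdorff series to second order in~$y$. What
is new here is the calculation of Section~\ref{sec:compare}, which
replaces all of these steps.

The coefficients compared in that calculation are Fox
derivatives~\cite{Fox}. The way they are combined corresponds to Turaev's
homotopy intersection pairing~\cite{Turaev} on a twice-punctured disk,
whose relation to associators and to the Kashiwara--Vergne problem is
studied in~\cite{Massuyeau,AKKN}; no result of those papers is needed.
Reading the Kashiwara--Vergne equations in terms of trees and wheels is
familiar from~\cite{BD}. The description of $\Upsilon$ as a pairing, and
the sliding argument in Lemma~\ref{lem:parts}, are as
in~\cite{Thurston}.

\subsection{Plan of the paper}

Section~\ref{sec:diagrams} turns power series into diagrams and proves a
formula for integration by parts. Section~\ref{sec:derivation} constructs
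the derivation and computes its divergence. Section~\ref{sec:wheeling}
deduces Theorem~\ref{thm:wheeling}.

\section{Diagrammatics of Lie series}\label{sec:diagrams}

\subsection{Spaces of diagrams}\label{sec:spaces}

A \emph{Jacobi diagram} is a finite graph whose vertices are univalent
(the \emph{legs}) or trivalent, with a cyclic order of the half-edges at
each trivalent vertex. Its \emph{degree} is half its number of vertices.
We allow components with no legs, and also \emph{struts}, components
consisting of one edge.

The algebra $\cB$ is the span of these diagrams modulo the usual
antisymmetry (AS) and Jacobi (IHX) relations, with product the disjoint
union~$\sqcup$. In $\cA$ the legs are ordered along a line, the STU
relation is imposed as well, and the product $\connect$ concatenates the
lines. Both algebras are completed by degree. The map $\chi$ averages
over all orderings of the legs. The wheel $\omega_{2n}$ is a $2n$-gon
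with one leg at each corner, all corners oriented alike. For a diagram
$C$ without struts, $\partial_C(P)$ is the sum of all ways to glue the
legs of $C$ to distinct legs of $P$; this is extended linearly in $C$.

\begin{definition}
Let $\cC$ be defined like $\cA$, except that some legs may be
\emph{colored} $x$ or $y$ instead of lying on the line. Struts with both
ends colored are not allowed. We complete $\cC$ by the number of colored
legs.
\end{definition}

Diagrams with no legs on the line are central in $\cC$. From now on
\emph{fix two diagrams $P,Q\in\cB$, and let $N$ be their total number of
legs.}

\begin{definition}
For a diagram $F\in\cC$, let $\langle F\rangle\in\cA$ be the sum of all
ways to glue the $x$-legs of $F$ bijectively to the legs of $P$, and its
$y$-legs bijectively to the legs of $Q$.
\end{definition}

This vanishes unless $F$ has exactly $N$ colored legs, so it extends
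linearly to all of $\cC$. No circles without vertices are created,
because every strut of $F$ has an end on the line.

\subsection{Trees and wheels}

Let $R$ be the algebra of power series in the non-commuting letters $x$
and $y$, and $L\subset R$ the space of Lie series. For $w\in R$, write
$w^x$ and $w^y$ for the parts of $w$ made of words that \emph{end} in $x$
and in $y$.

A Lie monomial is a rooted binary tree with colored leaves. As AS and IHX
express the axioms of a Lie algebra, this turns each element of $L$ into
a well-defined sum of rooted trees. We orient the vertices so that, with
roots placed on the line, STU reads
$[\ell_1,\ell_2]=\ell_1\ell_2-\ell_2\ell_1$. Map $R$ to $\cC$ by the
algebra homomorphism sending $x$ and $y$ to the struts that join a leg of
that color to the line. By STU, each Lie monomial goes to its tree. We
use the same symbol for an element of $R$ and its image.

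For a word $w=w_1\cdots w_n$ and an extra letter $\bullet$, put
\[
 \ad(w)\bullet=[w_1,[w_2,\dots,[w_n,\bullet]\dots]].
\]
If $n\ge1$, joining the root of this tree to the leaf $\bullet$ gives a
wheel, which we call $\tr w\in\cC$. Extend $\tr$ linearly to series
without constant term. By IHX, the same description of
$\tr(w_1\cdots w_n)$ holds when the $w_i$ are Lie series, with trees for
spokes. Rotating a wheel, and reflecting it by AS, we get
\begin{equation}\label{eq:trace}
 \tr(ww')=\tr(w'w),\qquad \tr w^*=\tr w.
\end{equation}
In particular $\tr\ell=0$ for $\ell\in L$. Note that $\tr x^{2n}$ is
$\omega_{2n}$ with its legs colored~$x$.

\subsection{Integration by parts}

Given $u,v\in L$, let $D$ be the continuous derivation of $R$ with
\begin{equation}\label{eq:D}
 Dx=x+[u,x],\qquad Dy=y+[v,y].
\end{equation}
It also acts on $\cC$: sum, over the colored legs of a diagram, the
result of replacing that leg by the trees $Dx$ or $Dy$. This is a
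derivation of $\cC$, compatible with $R\to\cC$ and with $\tr$. In the
next lemma, $\tr(u^x+v^y)$ plays the part of a divergence.

\begin{lemma}\label{lem:parts}
For every $F\in\cC$,
\[
 \langle DF\rangle=N\langle F\rangle+\langle\tr(u^x+v^y)\,F\rangle .
\]
\end{lemma}

\begin{proof}
The terms $x$ and $y$ in~\eqref{eq:D} count colored legs, and so
contribute $N\langle F\rangle$. By linearity and symmetry, it remains to
prove $\langle VF\rangle=\langle\tr(u^x)F\rangle$, where $F$ is a
diagram, $u$ is a Lie monomial, and $V$ is the derivation with
$Vx=[u,x]$ and $Vy=0$.

Put the tree $u$ beside $F$, with its root free. Let $S$ be the sum, over
all $x$-legs of both $u$ and $F$, of the diagram in which that leg is
replaced by $[\text{root},x]$. In other words, the root is attached next
to each $x$-leg in turn.

The legs of $F$ contribute $VF$ to $S$. For the legs of $u$, write
$u^x=u'x$. Renaming one $x$-leaf of $u$ as $\bullet$, in all possible
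ways, gives $\ad(u')\bullet$. This is clear for a single letter, and
follows in general from the Leibniz rule and
$[\ell_1,\ell_2]'=\ell_1\ell_2'-\ell_2\ell_1'$. Replacing $\bullet$ by
$[\bullet,x]=-\ad(x)\bullet$ and joining $\bullet$ to the root now gives
$-\tr(u'x)$. Hence
\[
 S=VF-\tr(u^x)F.
\]

To see that $\langle S\rangle=0$, fix one gluing of the colored legs to
$P$ and $Q$. The corresponding terms have the root attached next to each
leg of $P$ in turn. Consider instead attaching it to each half-edge of
$P$ in turn, always with the same orientation relative to the vertex of
that half-edge. The total is zero, since the two halves of an edge cancel
by AS. The three half-edges at a trivalent vertex cancel by IHX. So the
remaining terms, those at the legs of $P$, add up to zero.
\end{proof}

\section{The derivation and its divergence}\label{sec:derivation}

\subsection{Existence}

Let $z=\log(e^xe^y)=x+y+\frac12[x,y]+\cdots\in L$.

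\begin{lemma}\label{lem:exists}
There are $u,v\in L$ for which $Dz=z$.
\end{lemma}

\begin{proof}
The series $Dz-z$ has no linear term. Its part of degree $n+1$ is
$[u^{(n)},x]+[v^{(n)},y]$, where $u^{(n)}$ and $v^{(n)}$ are the parts of
degree $n$, plus a Lie polynomial that depends only on the parts of $u$
and $v$ of lower degree. By the Jacobi identity, every homogeneous Lie
polynomial of degree at least two lies in $[L,x]+[L,y]$. So $u$ and $v$
can be chosen one degree at a time.
\end{proof}

\subsection{Comparing coefficients}\label{sec:compare}

We now use the two observations of Section~\ref{sec:elementary}.

\begin{proposition}\label{prop:trace}
If $Dz=z$, then
$\tr(u^x+v^y)=\tr\bigl(\phi(x)+\phi(y)-\phi(z)\bigr)$.
\end{proposition}

\begin{proof}
Put $g=e^x$, $h=e^y$, $p=g-1$ and $q=h-1$. Then $pR=xR$ and $Rp=Rx$, and
likewise for $q$ and $y$. Since $gq=q+pq$, a series without constant term
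can be written uniquely as $pw_1+gq\,w_2$. Its words beginning with $x$
then make up $pw_1+pq\,w_2$, and those beginning with $y$ make up $qw_2$.
Write
\[
 u=pu_1+gq\,u_2,\qquad gv=pv_1+gq\,v_2 .
\]

Apply $D$ to $gh=e^z$. We have $Dg=xg+[u,p]$, $Dh=yh+[v,q]$ and
$De^z=ze^z$. By the definition~\eqref{eq:beta} of $\beta$, also
$xg=p\beta(x)$, $yh=q\beta(y)$ and $ze^z=(p+gq)\beta(z)$. Thus
\[
 \bigl(p\beta(x)+up-pu\bigr)h+g\bigl(q\beta(y)+vq-qv\bigr)
 =(p+gq)\beta(z).
\]
The coefficients of $p$ and of $gq$ give
\begin{align*}
 \beta(x)h+u_1ph-uh+v_1q&=\beta(z),\\
 \beta(y)+u_2ph+v_2q-v&=\beta(z).
\end{align*}
Recalling that $h=1+q$, keep the words ending in $x$ in the first
equation, and those ending in $y$ in the second:
\begin{align*}
 \beta(x)-1+u_1p-u^x&=\beta(z)^x,\\
 \beta(y)-1+u_2pq+v_2q-v^y&=\beta(z)^y.
\end{align*}
The right sides add up to $\beta(z)-1$, so
\begin{equation}\label{eq:key}
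 \beta(x)+\beta(y)-\beta(z)-1=u^x+v^y-(u_1p+u_2pq)-v_2q .
\end{equation}

Finally, apply $\tr$ and use~\eqref{eq:trace}. By rotation,
$u_1p+u_2pq$ may be replaced by $pu_1+pq\,u_2$. This is the part of $u$
beginning with $x$, which equals $-(u^x)^*$ because $u^*=-u$. Similarly
$v_2q$ may be replaced by $qv_2$. This is the part of $gv$, hence of $v$,
beginning with $y$, and it equals $-(v^y)^*$. So the right side
of~\eqref{eq:key} has trace $2\tr(u^x+v^y)$. By~\eqref{eq:beta}, the left
side is $2\bigl(\phi(x)+\phi(y)-\phi(z)\bigr)$ plus the Lie series
$\frac12(x+y-z)$, whose trace is zero.
\end{proof}

\begin{remark}
One solution of $Dz=z$ begins $u=-\frac1{12}[x,y]+\cdots$,
$v=-\frac12x+\frac16[y,x]+\cdots$. In degree two, both sides
of~\eqref{eq:key} are then $\frac16yx-\frac13xy$, and both sides of the
proposition are $-\frac1{12}\tr(xy)$.
\end{remark}

\section{Wheeling}\label{sec:wheeling}

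\subsection{The map $\Upsilon$ as a pairing}

For $\ell\in L$, define elements of $\cC$ by
\[
 \Omega(\ell)=\exp\tr f(\ell),\qquad
 K(\ell)=\Omega(\ell)\,e^{\ell}=\sum_{r\ge0}K_r(\ell),
\]
where $K_r(\ell)$ collects the terms in which $\ell$ occurs $r$ times.

\begin{lemma}\label{lem:pairing}
$\langle K(x)K(y)\rangle=\Upsilon(P)\connect\Upsilon(Q)$ and
$\langle K(x+y)\rangle=\Upsilon(P\sqcup Q)$.
\end{lemma}

\begin{proof}
When $K(x)$ is glued to a diagram, the factor $\Omega(x)$ acts as
$\partial_\Omega$. If $m$ legs are left over, the term $x^m/m!$ of $e^x$
averages their $m!$ orderings on the line, which is $\chi$. So gluing
$K(x)$ is $\Upsilon$, and the first formula follows. For the second,
$K(x+y)$ arises from $K(x)$ by recoloring each colored leg $x$ or $y$ in
all ways. This amounts to choosing whether that leg is glued to $P$ or
to~$Q$.
\end{proof}

\subsection{Multiplicativity of $\Upsilon$}

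\begin{proof}[Proof of Theorem~\ref{thm:wheeling}]
Let $J=\Omega(x)\Omega(y)\Omega(z)^{-1}$. Since wheels are central and
$e^xe^y=e^z$,
\[
 K(x)K(y)=J\,K(z).
\]
Choose $D$ as in Lemma~\ref{lem:exists}. Commutators have zero trace, so
$D\tr f(\ell)=\tr\phi(\ell)$ for each of $\ell=x,y,z$.
Proposition~\ref{prop:trace} therefore says that
$DJ=\tr(u^x+v^y)\,J$. Also $DK_r(z)=rK_r(z)$, because $Dz=z$. Thus
$F=JK_r(z)$ satisfies $DF=rF+\tr(u^x+v^y)F$, and Lemma~\ref{lem:parts}
becomes
\[
 (r-N)\,\langle JK_r(z)\rangle=0 .
\]
Only the term $r=N$ can survive. But $JK_N(z)$ is $K_N(x+y)$ plus
diagrams with more than $N$ colored legs, which pair to zero. Hence
\[
 \langle K(x)K(y)\rangle=\langle JK_N(z)\rangle
 =\langle K_N(x+y)\rangle=\langle K(x+y)\rangle .
\]
By Lemma~\ref{lem:pairing},
$\Upsilon(P)\connect\Upsilon(Q)=\Upsilon(P\sqcup Q)$.

The diagrams $P$ and $Q$ were arbitrary, and $\Upsilon$ preserves degree
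and the unit, so $\Upsilon$ is a homomorphism of the completed algebras.
In each degree, $\partial_\Omega$ is the identity plus an operator that
lowers the number of legs, so it is invertible. As $\chi$ is bijective,
so is $\Upsilon$.
\end{proof}

\end{document}
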